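\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\epsilon}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Characterizing the rates of LSEs with heavy-tailed errors]{Necessary and sufficient conditions for convergence rates of least squares estimators with heavy-tailed errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

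\begin{abstract}
We consider the least squares estimator (LSE) over an arbitrary uniformly bounded function class, with random design and errors that have only an $L_{p,1}$ moment. Entropy conditions alone cannot guarantee a rate better than the noise rate $n^{-1/2+1/(2p)}$ of Han and Wellner. We determine which classes do better, and by how much. For exponents $\beta$ between the noise exponent and the parametric one, the LSE has root mean squared error $\bigO(n^{-\beta})$ under all such errors if and only if the local Rademacher averages $a_k(\delta)$ of the class satisfy, for every $\eta>0$,
\[
a_k(\delta)\le \eta k\delta^2+C_\eta\, k^{1/p}\delta^{2-(p-1)/(p\beta)}
\]
at all sample sizes $k$ and radii $\delta$. No convexity or entropy condition is imposed; the local envelopes need only tend to zero. The equivalence fails for every polynomial rate slower than the noise rate.

It follows that such rates pass to all subclasses and to heteroscedastic errors, and that a uniform such rate polynomially faster than $n^{-1/4}$ forces the class to be Donsker. For $p\ge2$ we also classify the ways in which the rate can depend on $p$, and for Student-type errors we obtain the exact order of the risk.

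The main tool is a reverse multiplier inequality, which bounds the local Rademacher averages of a class by the risks of its LSE at larger sample sizes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and problems}
We observe
\begin{equation}\label{model}
Y_i=f_0(X_i)+\xi_i,\qquad i=1,\dots,n,
\end{equation}
where the $X_i$'s are i.i.d.\ with law $P$, the $\xi_i$'s are centered errors, and $f_0$ lies in a uniformly bounded class $\F$. The least squares estimator $\hat f_n$ minimizes $\sum_i(Y_i-f(X_i))^2$ over $\F$, and its loss is measured in $L_2(P)$.

Suppose that
\begin{enumerate}
\item[(F)] the uniform or the bracketing entropy of $\F$ at scale $\epsilon$ is $\bigO(\epsilon^{-\alpha})$, with $0<\alpha<2$.
\end{enumerate}
For light-tailed errors the LSE then converges at the rate $n^{-1/(2+\alpha)}$ \cite{BM,vdG}. Han and Wellner \cite{HW} proved that if the errors are independent of the covariates and have a finite $L_{p,1}$ moment, then
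\begin{equation}\label{HWrate}
\norm{\hat f_n-f_0}_{L_2(P)}=\bigO_{\mathbf P}\big(n^{-\frac1{2+\alpha}}\vee n^{-\frac1{2q}}\big),\qquad q=\frac p{p-1}.
\end{equation}
Following them, we call $n^{-1/(2q)}$ the \emph{noise rate}. It is the dominant term when $p<1+2/\alpha$.

In that regime \eqref{HWrate} describes the worst class, and says little about a given one. Many classes, such as monotone or Lipschitz functions on an interval, do much better. This led Han and Wellner \cite{HW2} to look for a feature of the model that characterizes the rate. They obtained upper bounds for classes of uniform VC type in terms of local envelopes. Kuchibhotla and Patra \cite{KP} extended this approach to other entropy conditions and to heteroscedastic errors, and Mendelson \cite{Men} treated sub-Gaussian classes. These conditions are sufficient. The accompanying lower bounds in \cite{HW,HW2,KP} are proved for specially constructed classes. So the following part of Question 1 of \cite{HW} remains.

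\begin{question}\label{q1}
Given $\F$, $P$, $f_0$ and $p$, what is a necessary and sufficient condition for the LSE to converge at a prescribed rate?
\end{question}

For consistency, necessary and sufficient conditions were found by van de Geer and Wegkamp \cite{vdGWeg}. For rates, the general tool is the rate theorem \cite[Theorems 3.2.5 and 3.4.1]{vdVW}, whose essential hypothesis is
\begin{equation}\label{modulus}
\E\sup_{\norm{f-f_0}_{L_2(P)}<\delta_n}\sum_{i=1}^n\xi_i(f-f_0)(X_i)\lesssim n\delta_n^2 .
\end{equation}
The multiplier inequality of \cite{HW} bounds the left side by Rademacher averages at the sample sizes $k\le n$. Both steps are one-sided, and the first uses only the fact that $\hat f_n$ fits the data at least as well as $f_0$.

\begin{question}\label{q2}
Can these steps be reversed? That is, does a fast rate for the LSE imply a maximal inequality for the class?
\end{question}

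In Section \ref{sec:rev} we answer Question \ref{q2} with a non-asymptotic inequality that requires neither convexity nor any bound on the size of $\F$. In Section \ref{sec:lse} we use it to answer Question \ref{q1} for polynomial rates faster than the noise rate. Under (F) with $p<1+2/\alpha$, these are the rates that \eqref{HWrate} leaves undecided. We also show that the criterion is not necessary for slower rates. Section \ref{sec:ex} computes the rate for a natural class whose entropy and local envelopes both suggest the wrong answer. Proofs are in Sections \ref{sec:main}--\ref{sec:rest}.

All results concern bounded classes and mean squared error. We make no claim of necessity for rates that hold only in probability.

\subsection{Notation}
Throughout, $1<p<\infty$ and $q=p/(p-1)$. We write $\norm{\cdot}$ for the $L_2(P)$ norm, $\norm\xi_s=(\E\abs\xi^s)^{1/s}$, and
$\norm{\xi}_{p,1}=\int_0^\infty\Prob(\abs\xi>t)^{1/p}\,dt$.
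Then $\norm\xi_1\le\norm\xi_p\le\norm\xi_{p,1}$.

Put $\G=\F-f_0$. We always assume that $\abs g\le1$ for all $g\in\G$. We also make the usual measurability assumptions: every member of $\G$ is a pointwise limit of a sequence from a fixed countable subclass, and a jointly measurable LSE $\hat f_n$ exists. Any one choice of $\hat f_n$ is fixed for each $n$. The function $\hat g_n=\hat f_n-f_0$ maximizes over $\G$ the gain in fit
\[
S_n(g)=\sum_{i=1}^n\big(2\xi_ig(X_i)-g^2(X_i)\big).
\]
Let $\G(\delta)=\{g\in\G:\norm g<\delta\}$, with envelope $G_\delta=\sup_{g\in\G(\delta)}\abs g$. With independent Rademacher variables $\epsilon_i$, the \emph{local Rademacher averages} are
\[
a_k(\delta)=\E\sup_{g\in\G(\delta)}\sum_{i=1}^k\epsilon_ig(X_i).
\]
When the errors are i.i.d.\ copies of $\xi$, independent of the covariates, we write
\[
R_n(\xi)=\E\norm{\hat g_n}^2,\qquad M_n(\xi)=\E S_n(\hat g_n),\qquad
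\phi_n(\delta;\xi)=\E\sup_{g\in\G(\delta)}\sum_{i=1}^n\xi_ig(X_i).
\]
Finally,
\[
R_n^*(p,\sigma)=\sup\{R_n(\xi):\ \xi\text{ symmetric},\ \norm\xi_{p,1}\le\sigma\}.
\]
Constants in $\lesssim$, $\gtrsim$ and $\asymp$ never depend on sample sizes or radii.

\section{The reverse multiplier inequality}\label{sec:rev}

\subsection{The inequality}
The only structural assumption is
\begin{enumerate}
\item[(N)] $a_1(\delta)\to0$ as $\delta\to0$.
\end{enumerate}
Since $PG_\delta/2\le a_1(\delta)\le PG_\delta$, this says that the local envelopes tend to zero, at no particular speed.

\begin{theorem}\label{thm:rev}
Suppose that \textup{(N)} holds, and let $\sigma\ge16$. For all $\delta>0$, all $k\ge1$ and all $n=2^jk$ with $j\ge0$,
\begin{equation}\label{rev}
\sigma\Big(\frac nk\Big)^{1/p}a_k(\delta)\le n\delta^2+n\sum_{l=0}^\infty2^{l/q}R^*_{2^ln}(p,\sigma).
\end{equation}
\end{theorem}

The left side is the contribution to the multiplier process of $k$ errors of size $\sigma(n/k)^{1/p}$, which is the largest size that the moment condition allows. If $R_n^*\asymp n^{-2\beta}$, the series converges exactly when $\beta>1/(2q)$, and it is then comparable to its first term. Thus the inequality is informative precisely when the LSE beats the noise rate.

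\subsection{Comparison with existing results}
For convex classes and Gaussian errors, Chatterjee \cite{Cha} showed that the empirical loss concentrates at the maximizer of a local Gaussian width minus a quadratic. Van de Geer and Wainwright \cite{vdGWai} extended this to random design under further conditions. That maximizer can be much smaller than the radius in \eqref{modulus}, so a small loss does not by itself give \eqref{modulus}. Kur and Rakhlin \cite{KR} proved lower bounds for convex classes in terms of their global complexity. The quantity $M_n$ is an offset complexity in the sense of Liang, Rakhlin and Sridharan \cite{LRS}.

Closest in spirit are the identities of Pathak and Zhivotovskiy \cite{PZ} and Zadik \cite{Zad}. In the Gaussian sequence model, these express a width as an integral of the risk of the LSE over all noise levels. Theorem \ref{thm:rev} shares the idea of accumulating risks along a path. Here, however, the noise level stays fixed and the sample size moves. We keep the same outliers, enlarge them as far as the moment condition permits, and add fresh design points. These points are independent of the previous fit, so their cost is exactly its $L_2(P)$ risk. This is why no uniform comparison of empirical and population norms has to be assumed.

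\section{Nonparametric regression: least squares estimation}\label{sec:lse}

\subsection{Necessary and sufficient conditions}
Call $\beta$ \emph{admissible} if
\begin{equation}\label{adm}
\frac1{2q}<\beta\le\frac12\qquad\text{and}\qquad\beta<\frac{p-1}2 .
\end{equation}
For $p=2$ this means $1/4<\beta<1/2$. The upper limits are the parametric ones: even for the class of constants in $[-1,1]$ one has $R_n^*\gtrsim n^{-1}\vee n^{1-p}$. We always write
\[
\theta=2-\frac1{\beta q}.
\]

\begin{theorem}\label{thm:main}
Let $\beta$ be admissible. The following statements are equivalent.
\begin{enumerate}
\item[(A)] Condition \textup{(N)} holds, and $R_n^*(p,\sigma)=\bigO(n^{-2\beta})$ for every $\sigma>0$.
\item[(B)] For every $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{B}
a_k(\delta)\le\eta k\delta^2+C_\eta k^{1/p}\delta^\theta\qquad\text{for all }k\ge1,\ 0<\delta\le2 .
\end{equation}
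\item[(C)] For every $\sigma>0$ there is $C_\sigma$ with the following property. Let the pairs $(X_i,\xi_i)$ be i.i.d., with $\E[\xi_1|X_1]=0$ and $\Prob(\abs{\xi_1}>t|X_1)\le\Prob(\zeta>t)$ for all $t$, where $\zeta\ge0$ and $\norm\zeta_{p,1}\le\sigma$. Then every $\F$-valued estimator $\tilde f_n$ whose residual sum of squares is at most that of $f_0$ satisfies $\E\norm{\tilde f_n-f_0}^2\le C_\sigma n^{-2\beta}$.
\item[(D)] For every $\sigma>0$ there is $C_\sigma$ such that the LSE over each finite subclass of $\F$ containing $f_0$ satisfies $R_n^*(p,\sigma)\le C_\sigma n^{-2\beta}$ for all $n$.
\end{enumerate}
\end{theorem}

The main implication is (A)$\Rightarrow$(B). The implication (B)$\Rightarrow$(C) follows the route of \cite{HW}, with an additional argument to reach mean squared error. Note that (B), (C) and (D) are equivalent for every bounded class, with no side condition.

\begin{remark}\label{rem:cons}
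Suppose that (A) holds.
\begin{enumerate}
\item The rate passes to every subclass containing $f_0$, to every other choice of minimizer, and to asymmetric and heteroscedastic errors. This is not automatic: even for convex sets and Gaussian errors, shrinking the class can increase the risk \cite{AG}.
\item Suppose also that $\F$ is convex, symmetric and bounded by $1/2$, and that $f_0=0$. Since $\F-f\subset2\F$ for all $f\in\F$, condition (B) holds uniformly over all centers. Hence the rate at zero holds uniformly over $\F$.
\item The envelopes satisfy $P(G_\delta>u)\lesssim(\delta^\theta/u)^p$; see \eqref{env}. So a weak form of the envelope conditions in \cite{HW2,KP} is necessary for each class. Section \ref{sec:ex} shows that it is not sufficient.
\end{enumerate}
\end{remark}

\subsection{A single error law}
In Theorem \ref{thm:main} the least favourable error law may change with $n$. We now fix one symmetric law with
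\begin{equation}\label{tail}
c_1t^{-p}\le\Prob(\abs\xi>t)\le c_2t^{-p}\qquad(t\ge1),
\end{equation}
where $c_1,c_2>0$. Student's $t_p$ is an example, and so is the symmetric $p$-stable law when $p<2$. The rate given by \eqref{modulus} is
\[
r_n=\inf\{\delta>0:\phi_n(\delta;\xi)\le n\delta^2\}.
\]

\begin{theorem}\label{thm:single}
Let $\xi$ be symmetric and satisfy \eqref{tail}. Suppose that $t\G\subset\G$ for $0\le t\le1$, and that $r_n=\bigO(n^{-\beta_0})$ for some $\beta_0>1/(2q)$. Let $\beta$ be admissible.
\begin{enumerate}
\item $R_n(\xi)=\bigO(n^{-2\beta})$ if and only if $r_n=\bigO(n^{-\beta})$. In this case \textup{(A)--(D)} hold.
\item If $r_n\asymp n^{-\beta}$, then $R_n(\xi)\asymp r_n^2$ for all large $n$.
\end{enumerate}
\end{theorem}

In this range, therefore, the rate theorem has a converse. Moreover, a rate under $t_p$ errors implies the same rate under all the errors in (C). The hypothesis on $\beta_0$ holds whenever \eqref{B} holds with some $\theta>0$: apply \eqref{mult2} below with an exponent slightly smaller than $p$.

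\subsection{Some implications for the LSE}
The restriction $\alpha<2$ in (F) makes $\F$ a Donsker class. This property turns out to be necessary.

\begin{corollary}\label{cor:donsker}
Suppose that the standing assumptions and \textup{(N)} hold at every $f_0\in\F$. Suppose also that for some $\beta>\frac14\vee\frac1{2q}$ and every $\sigma>0$, $R_n^*(p,\sigma)=\bigO(n^{-2\beta})$ uniformly in $f_0$. Then $\F$ is $P$-Donsker.
\end{corollary}

Next we ask how the rate for a fixed class can depend on the number of moments. For $p\ge2$, that is $1<q\le2$, define the \emph{rate profile}
\[
\Lambda(q)=2q\wedge\inf\big\{\lambda>2:\ R_n^*(p,\sigma)=\bigO(n^{-2/\lambda})\text{ for every }\sigma>0\big\}.
\]
Thus $n^{-1/\Lambda(q)}$ is the rate of the LSE, up to factors $n^{o(1)}$, truncated at the parametric rate and at the noise rate.

\begin{theorem}\label{thm:profile}
A function on $(1,2]$ is the rate profile of some $(\F,P,f_0)$ satisfying \textup{(N)} if and only if it equals $2q\wedge h(q)$, where $h:(1,2]\to[2,\infty)$ is convex and non-decreasing and $h(q)/q$ is non-increasing.
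\end{theorem}

The worst-case bound \eqref{HWrate} has a single phase transition. By Theorem \ref{thm:profile}, an individual class can have infinitely many, or a strictly convex profile. Convexity in the conjugate exponent is nevertheless forced wherever the LSE beats the noise rate.

\subsection{An impossibility result}
The lower limit in \eqref{adm} cannot be replaced by a smaller number.

\begin{proposition}\label{prop:imp}
For every $p>1$ and $0<\beta<1/(2q)$, there is a class for which \textup{(A)} holds and \textup{(B)} fails.
\end{proposition}

We do not treat the boundary case $\beta=1/(2q)$.

\section{Functions of bounded variation revisited}\label{sec:ex}

Let $P$ be uniform on $[0,1]$, $f_0=0$ and $0<\tau<1$. Let $\F$ consist of all $f:[0,1]\to[-1,1]$ that have total variation at most $1$ and satisfy $\abs{f(x)-f(y)}\le\abs{x-y}^\tau$.

\begin{proposition}\label{prop:ex}
For this class, $R_n^*(2,\sigma)=\bigO(n^{-2\beta})$ for every $\sigma$ if and only if $\beta\le\frac{1+\tau}{2(2+\tau)}$.
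\end{proposition}

Take $\tau=1/2$. Condition (F) holds with $\alpha=1$, so Gaussian errors give the rate $n^{-1/3}$. The envelopes satisfy $G_\delta\lesssim\delta^{1/2}$, which for a class of uniform VC type would also give $n^{-1/3}$ \cite{HW2}. The bound \eqref{HWrate} gives $n^{-1/4}$. The true rate under $L_{2,1}$ errors is $n^{-3/10}$, and the proof shows that it is caused by about $n^{1/5}$ errors of intermediate size.

\begin{proof}
The stated exponent is admissible and corresponds to $\theta=\tau/(1+\tau)$. By Theorem \ref{thm:main}, it suffices to show that \eqref{B} holds for this $\theta$ and for no larger one.

Expand $f\in\G(\delta)$ in the Haar basis. At the level with $D=2^j$ intervals, each coefficient is at most $D^{-1/2}$ times the oscillation of $f$ on its interval. These oscillations are at most $D^{-\tau}$ and sum to at most $1$. So the coefficient vector has Euclidean norm at most $\delta\wedge D^{-(1+\tau)/2}$. Applying Cauchy--Schwarz at each level,
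\[
a_k(\delta)\le\sqrt k\Big(\delta+\sum_{j\ge0}\big(2^{j/2}\delta\wedge2^{-j\tau/2}\big)\Big)\lesssim\sqrt k\,\delta^{\tau/(1+\tau)} .
\]

Conversely, divide $[0,1]$ into $k$ equal cells. With probability at least $1/(3e)$, a given cell contains exactly one of $X_1,\dots,X_k$, and this point $X_i$ lies in its middle third. In each such cell place a tent centered at $X_i$, with sign $\epsilon_i$, height $b=1/(6k)$ and half-width $\rho=(3k)^{-1/\tau}$. The sum $f$ of these tents has total variation at most $1/3$, and
\[
\abs{f(x)-f(y)}\le 2b\wedge\frac{b\abs{x-y}}\rho\le2b\Big(\frac{\abs{x-y}}\rho\Big)^\tau=\abs{x-y}^\tau .
\]
Also $\norm f<\delta_k=k^{-(1+\tau)/(2\tau)}$. Hence $a_k(\delta_k)\ge1/(18e)$. For $\theta>\tau/(1+\tau)$, the right side of \eqref{B} at $\delta=\delta_k$ tends to zero.
\end{proof}

\section{Proofs for the main results: main steps}\label{sec:main}

\subsection{Preliminaries}
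Since $0\in\G(\delta)$, inserting an absolute value in $a_n$, or in $\phi_n$ for symmetric $\xi$, at most doubles it. For symmetric $\xi$, Jensen's inequality gives
\begin{equation}\label{jensen}
\E\abs\xi\cdot a_n(\delta)\le\phi_n(\delta;\xi),\qquad
\E\max_{i\le n}\abs{\xi_i}G_\delta(X_i)\le2\phi_n(\delta;\xi).
\end{equation}
Symmetrization and contraction \cite[Chapter 4]{LT} give, for either sign,
\begin{equation}\label{quad}
\E\sup_{g\in\G(\delta)}\pm\sum_{i=1}^n\big(g^2(X_i)-\norm g^2\big)\le4a_n(\delta).
\end{equation}
Let $\zeta_i\ge0$ be i.i.d.\ and independent of everything else, and put $\nu(t)=\#\{i\le n:\zeta_i>t\}$. Writing $\zeta_i=\int_0^\infty1\{\zeta_i>t\}\,dt$ gives $\phi_n(\delta;\epsilon_1\zeta_1)\le\int_0^\infty\E a_{\nu(t)}(\delta)\,dt$, where $a_0=0$. This is a form of the multiplier inequality of \cite{HW}. Under \eqref{B}, Jensen's inequality turns it into
\begin{equation}\label{mult2}
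\phi_n(\delta;\epsilon_1\zeta_1)\le\norm{\zeta_1}_{p,1}\big(\eta n\delta^2+C_\eta n^{1/p}\delta^\theta\big).
\end{equation}

We use three further standard inequalities. Let $s>1$. For independent centered random vectors $Z_i$, the Hoffmann-J{\o}rgensen inequality \cite[Theorem 6.20]{LT} states that
\begin{equation}\label{HJ}
\Big\lVert\,\big\lVert\textstyle\sum_iZ_i\big\rVert\,\Big\rVert_s\le C_s\Big(\E\big\lVert\textstyle\sum_iZ_i\big\rVert+\big\lVert\max_i\norm{Z_i}\big\rVert_s\Big).
\end{equation}
For independent centered real variables with $\E\abs{V_i}^s\le B$, there is $C=C(s,B)$ such that
\begin{equation}\label{FN}
\Prob\Big(\Big\lvert\sum_{i=1}^mV_i\Big\rvert\ge t\Big)\le Cmt^{-s}+2e^{-t^2/(Cm)}.
\end{equation}
This follows from \cite{vBE} for $s\le2$, and is the Fuk--Nagaev inequality \cite{Nag} for $s>2$. Finally, let $\Hc$ be a finite class with $\abs g\le b$ and $\norm g\le d$ for all $g\in\Hc$. Bernstein's inequality \cite[Lemmas 2.2.9 and 2.2.10]{vdVW} gives
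\begin{equation}\label{bern}
\E\max_{g\in\Hc}\Big\lvert\sum_{i=1}^k\epsilon_ig(X_i)\Big\rvert\lesssim d\sqrt{k\log(2\abs\Hc)}+b\log(2\abs\Hc).
\end{equation}

\subsection{Comparing two sample sizes}

\begin{definition}
Let $\xi$ and $\zeta$ be symmetric and integrable, let $L\ge1$ be an integer, and let $A\ge1$. We call $\zeta$ an \emph{$(L,A)$-dilation} of $\xi$ if there exist i.i.d.\ copies $\zeta_1,\dots,\zeta_L$ of $\zeta$, a copy of $\xi$, and a random index $J\in\{1,\dots,L\}$ such that
\begin{equation}\label{dil}
\E[\zeta_l\,|\,\xi,J]=A\,\xi\,1\{J=l\},\qquad l=1,\dots,L.
\end{equation}
\end{definition}

All our lower bounds on the risk come from the following proposition.

\begin{proposition}\label{prop:key}
Let $\zeta$ be an $(L,A)$-dilation of $\xi$. For all $n\ge1$, $N\ge Ln$ and $\delta>0$,
\begin{align}
M_{Ln}(\zeta)&\ge A\,M_n(\xi)-(L-1)\,n\,R_n(\xi),\label{key1}\\
M_N(\zeta)&\ge2A\,\phi_n(\delta;\xi)-4a_n(\delta)-N\delta^2.\label{key2}
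\end{align}
\end{proposition}

\begin{proof}
Take $n$ independent copies $(\zeta_{i1},\dots,\zeta_{iL},\xi_i,J_i)$ of the variables in \eqref{dil}. Attach independent covariates $X_{il}\sim P$, and add $N-Ln$ further independent observations with error law $\zeta$. Together these form a sample of size $N$ with error law $\zeta$. Let $S_N$ be its criterion.

Put $X_i=X_{iJ_i}$. The $J_i$'s are independent of the covariates. Hence $\mathcal D=(X_i,\xi_i)_{i\le n}$ is a sample of size $n$ with error law $\xi$, and the other $N-n$ covariates are i.i.d.\ with law $P$ and independent of $\mathcal D$.

Let $\tilde g\in\G$ be any measurable function of $\mathcal D$. Condition on all the covariates and all the pairs $(\xi_i,J_i)$, and apply \eqref{dil} to the linear part of $S_N(\tilde g)$. Then integrate out the $N-n$ covariates outside $\mathcal D$. This gives
\begin{equation}\label{identity}
M_N(\zeta)\ge\E S_N(\tilde g)
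=\E\sum_{i=1}^n\big(2A\xi_i\tilde g(X_i)-\tilde g^2(X_i)\big)-(N-n)\E\norm{\tilde g}^2 .
\end{equation}

For \eqref{key1}, take $N=Ln$ and $\tilde g=\hat g_n$, computed from $\mathcal D$. Since $A\ge1$, the first term on the right of \eqref{identity} is at least $AM_n(\xi)$.

For \eqref{key2}, let $\tilde g\in\G(\delta)$ maximize $\sum_i\xi_ig(X_i)$ up to an arbitrarily small error. By \eqref{quad}, $\E\sum_{i\le n}\tilde g^2(X_i)\le n\delta^2+4a_n(\delta)$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rev}}
We may assume that the series in \eqref{rev} converges. For $j\ge0$ put $n_j=2^jk$ and $A_j=\sigma2^{j/p}$. Let $\xi^{(j)}$ be symmetric, with values in $\{0,\pm A_j\}$ and
\[
\Prob(\xi^{(j)}=0)=\exp(-2^{-j}).
\]
Then $\norm{\xi^{(j)}}_{p,1}\le A_j2^{-j/p}=\sigma$.

We claim that $\xi^{(j+l)}$ is a $(2^l,2^{l/p})$-dilation of $\xi^{(j)}$. Among $2^l$ copies $\zeta_1,\zeta_2,\dots$ of $\xi^{(j+l)}$, let $J$ be the index of the first nonzero one, with $J=1$ if there is none. Put $\xi=2^{-l/p}\zeta_J$. This variable has the law of $\xi^{(j)}$. Given $(\xi,J)$, every other copy is either zero or symmetric, so \eqref{dil} holds.

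Set $\Psi_j=M_{n_j}(\xi^{(j)})/A_j$ and $\rho_j=R_{n_j}(\xi^{(j)})\le R^*_{n_j}(p,\sigma)$. By \eqref{key1} with $L=2$,
\begin{equation}\label{tele}
\Psi_j-\Psi_{j+1}\le n_j\rho_j/A_j .
\end{equation}

Next we show that $\Psi_j\to0$. The number $\nu$ of nonzero errors among $n_j$ copies of $\xi^{(j)}$ is binomial, with $\E\nu\le k$ and $\E\nu^2\le2k^2$. For any $u>0$, split according to whether $\norm{\hat g_{n_j}}<u$. By Cauchy--Schwarz and Markov's inequality,
\[
0\le\Psi_j\le2\,\E\sum_{i:\xi_i\ne0}\abs{\hat g_{n_j}(X_i)}\le2k\,PG_u+2\sqrt2\,k\sqrt{\rho_j}/u .
\]
Convergence of the series implies $\rho_j\to0$. Let $j\to\infty$ and then $u\to0$, and use (N).

Since $n_{j+l}/A_{j+l}=2^{l/q}n_j/A_j$, summing \eqref{tele} now gives
\[
M_{n_j}(\xi^{(j)})\le n_j\sum_{l\ge0}2^{l/q}\rho_{j+l}.
\]
On the other hand, apply \eqref{key2} to the dilation $\xi^{(j)}$ of $\xi^{(0)}$, and use \eqref{jensen}:
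\[
M_{n_j}(\xi^{(j)})\ge\big(2(1-e^{-1})A_j-4\big)a_k(\delta)-n_j\delta^2\ge A_ja_k(\delta)-n_j\delta^2 .
\]
The last step holds because $2(1-e^{-1})\ge5/4$ and $A_j\ge16$. The two displays prove \eqref{rev}. \qed

\subsection{An upper bound in mean square}
A bound on the mean of the local process does not give a tail bound strong enough for mean squared error. We obtain one by splitting the sample into blocks of the size at which a given radius becomes detectable. Put
\[
U_N(\delta)=\sup_{g\in\G(\delta)}\big\lvert S_N(g)+N\norm g^2\big\rvert .
\]

\begin{lemma}\label{lem:upper}
Let $0<\beta\le1/2$, $s>1+2\beta$ and $K\ge1$. Let the pairs $(X_i,\xi_i)$ be i.i.d.\ with $\E[\xi_1|X_1]=0$. Suppose that for all $0<\delta\le2$ and $N\ge K\delta^{-1/\beta}$,
\begin{equation}\label{hyp}
\E U_N(\delta)\le N\delta^2/16,\qquad
\big\lVert\max_{i\le N}\abs{\xi_i}G_\delta(X_i)\big\rVert_s\le KN\delta^2 .
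\end{equation}
Then for $n\ge K$,
\[
\E\sup_{g\in\G}\big(S_n(g)+n\norm g^2/2\big)\le C(K,s,\beta)\,n^{1-2\beta}.
\]
\end{lemma}

\begin{proof}
Let $\delta$ range over $2,1,\frac12,\dots$, and put $N_\delta=\lceil K\delta^{-1/\beta}\rceil$. Let $\delta_0$ be the smallest such $\delta$ with $N_\delta\le n$, so that $\delta_0\asymp n^{-\beta}$. Considering $\G(\delta_0)$ and the shells $\delta/2\le\norm g<\delta$, we see that the supremum is at most
\[
U_n(\delta_0)+\sum_{\delta>\delta_0}\big(U_n(\delta)-n\delta^2/8\big)_+ .
\]
The first term has mean at most $n\delta_0^2/16$.

Fix $\delta>\delta_0$, and split the sample into $m=\lfloor n/N_\delta\rfloor$ blocks with sizes between $N_\delta$ and $2N_\delta$. Let $U^{(1)},\dots,U^{(m)}$ be the versions of $U_N(\delta)$ computed from the blocks. They are independent, $U_n(\delta)\le\sum_iU^{(i)}$, and $\sum_i\E U^{(i)}\le n\delta^2/16$. By \eqref{HJ} and \eqref{hyp},
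\[
\norm{U^{(i)}}_s\lesssim N_\delta\delta^2+1\lesssim N_\delta\delta^2,
\]
where the last step uses $\beta\le1/2$. So the variables $V_i=(U^{(i)}-\E U^{(i)})/(N_\delta\delta^2)$ have bounded $s$-th moments. For $t\ge m/16$, \eqref{FN} gives $\Prob(\sum_iV_i\ge t)\lesssim mt^{-s}$. Integrating,
\begin{align*}
\E\big(U_n(\delta)-n\delta^2/8\big)_+&\le N_\delta\delta^2\,\E\Big(\sum_iV_i-\frac m{16}\Big)_+\\
&\lesssim N_\delta\delta^2m^{2-s}\lesssim n\delta^2(n\delta^{1/\beta})^{1-s}.
\end{align*}
The exponent of $\delta$ is $2-(s-1)/\beta<0$. Hence the sum over $\delta>\delta_0$ is $\lesssim n\delta_0^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\emph{\textup{(A)} implies \textup{(B)}.} Take $\sigma=16\vee\eta^{-1}$. Given $k$ and $\delta$, let $n$ be the smallest number of the form $2^jk$ with $n\ge\delta^{-1/\beta}$. Then $n\le k\vee2\delta^{-1/\beta}$. Since $2\beta>1/q$, the series in \eqref{rev} is at most $Cn^{-2\beta}$. Therefore
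\[
a_k(\delta)\le\sigma^{-1}k^{1/p}n^{1/q}\delta^2+Ck^{1/p}n^{1/q-2\beta}
\le\eta k\delta^2+(2+C)k^{1/p}\delta^\theta .
\]

\emph{\textup{(D)} implies \textup{(B)}.} Every finite class satisfies (N). The preceding argument gives \eqref{B} for all finite subclasses, with common constants. Let these increase to the countable pointwise dense subclass, and use monotone convergence.

\emph{\textup{(B)} implies \textup{(C)}.} We verify \eqref{hyp} for any $s\in(1+2\beta,p)$. By a conditional quantile coupling, we may assume that $\abs{\xi_i}\le\zeta_i$, where the triples $(X_i,\xi_i,\zeta_i)$ are i.i.d.\ and $\zeta_i$ is a copy of $\zeta$ independent of $X_i$. Symmetrization and contraction give
\[
\E\sup_{g\in\G(\delta)}\Big\lvert\sum_{i\le N}\xi_ig(X_i)\Big\rvert\le4\phi_N(\delta;\epsilon_1\zeta_1).
\]
Note that $N^{1/p}\delta^\theta=N\delta^2(N\delta^{1/\beta})^{-1/q}$. So for $N\ge K\delta^{-1/\beta}$, \eqref{quad} and \eqref{mult2} yield
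\[
\E U_N(\delta)\le8(1+\sigma)\big(\eta+C_\eta K^{-1/q}\big)N\delta^2 .
\]
Choosing first $\eta$ and then $K$ gives the first condition in \eqref{hyp}.

For the second condition, let $0<u<1$ and suppose that $\pi=P(G_\delta>u)>0$. With $k=\lceil1/\pi\rceil$, \eqref{jensen} and \eqref{B} give
\[
(1-e^{-1})u\le\E\max_{i\le k}G_\delta(X_i)\le2a_k(\delta)\lesssim\delta^2/\pi+\delta^\theta\pi^{-1/p}.
\]
Thus $\pi\lesssim\delta^2/u+(\delta^\theta/u)^p$. Since $\beta\le1/2$, we have $\theta p\le2$. Hence, for all $u>0$,
\begin{equation}\label{env}
P(G_\delta>u)\lesssim(\delta^\theta/u)^p .
\end{equation}
By independence, $\Prob(\max_{i\le N}\zeta_iG_\delta(X_i)>t)\lesssim N\sigma^p\delta^{\theta p}t^{-p}$. As $s<p$, the $L_s$ norm of this maximum is $\lesssim\sigma N^{1/p}\delta^\theta\le\sigma N\delta^2$. So \eqref{hyp} holds after enlarging $K$.

The function $\tilde g=\tilde f_n-f_0$ satisfies $S_n(\tilde g)\ge0$. Lemma \ref{lem:upper} therefore bounds $n\E\norm{\tilde g}^2/2$ for $n\ge K$. For $n<K$ we use $\norm{\tilde g}\le1$.

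Finally, (C) implies (D) and the rate in (A), while (B) with $k=1$ implies (N). \qed

\subsection{Proof of Theorem \ref{thm:single}}
A law satisfying \eqref{tail} is a dilation of itself.

\begin{lemma}\label{lem:self}
There is $c_0>0$ such that $\xi$ is an $(L,c_0L^{1/p})$-dilation of $\xi$ for all large $L$.
\end{lemma}

\begin{proof}
Let $v$ be the decreasing quantile function of $\abs\xi$. By \eqref{tail}, $v(u)\lesssim u^{-1/p}$ on $(0,1)$, and $v(u)\ge(c_1/u)^{1/p}$ for $u<c_1$. Put $\zeta_l=\epsilon_lv(W_l)$, with $W_1,\dots,W_L$ i.i.d.\ uniform on $(0,1)$, and let $J$ be the index of the smallest $W_l$.

The variable $W=1-(1-W_J)^L$ is uniform and independent of $J$, and so is $V=2W\bmod1$. Given $V$, with probability $1/2$ we have $W=V/2$, and in that case $W_J\le-\log(1-W)/L\le V/L$. Hence for $L>1/c_1$ and a suitable $c_0$,
\[
\mu(V):=\E[v(W_J)\,|\,V]\ge\tfrac12v(V/L)\ge Av(V),\qquad A=c_0L^{1/p}.
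\]
Let $\epsilon'$ be a random sign whose conditional mean, given all the preceding variables, is $Av(V)/\mu(V)$. Define $\xi=\epsilon_J\epsilon'v(V)$.

The sign $\epsilon_J\epsilon'$ is uniform and independent of $(W_1,\dots,W_L,\epsilon')$. So $\xi$ has the required law, and
\[
\E[\zeta_J\,|\,V,J,\epsilon_J\epsilon']=\epsilon_J\epsilon'\,\E[\epsilon'v(W_J)\,|\,V,J]=A\xi .
\]
The other $\zeta_l$'s are conditionally symmetric. This proves \eqref{dil}.
\end{proof}

We now drop $\xi$ from the notation. Since $\G$ is star-shaped, $\phi_n(\delta)/\delta$ is non-increasing. Therefore
\begin{equation}\label{star}
\phi_n(\delta)\le nr_n\delta\quad(\delta>r_n),\qquad\phi_n(\delta)\ge nr_n\delta\quad(\delta<r_n).
\end{equation}

\noindent\textbf{(Step 1)} \emph{If $r_n\lesssim n^{-\beta}$ with $\beta$ admissible, then $M_n+nR_n\lesssim n^{1-2\beta}$.}

We verify \eqref{hyp} with $s\in(1+2\beta,p)$. For large $K$ and $N\ge K\delta^{-1/\beta}$, \eqref{star} gives $\phi_N(\delta)\lesssim K^{-\beta}N\delta^2$. By \eqref{jensen} the same bound holds for $a_N(\delta)$. Since $\E U_N(\delta)\le4\phi_N(\delta)+8a_N(\delta)$, the first condition follows.

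By \eqref{jensen} and Markov's inequality, there is $t_1\asymp N\delta^2$ with $t_1\ge1$ such that $\Prob(\max_{i\le N}\abs{\xi_i}G_\delta(X_i)>t_1)\le1/2$. It follows that $N\,\Prob(\abs{\xi_1}G_\delta(X_1)>t_1)\le1$. As $G_\delta\le1$, the lower bound in \eqref{tail} gives $N\,PG_\delta^p\lesssim t_1^p$. The upper bound in \eqref{tail} then gives
\[
\Prob\big(\max_{i\le N}\abs{\xi_i}G_\delta(X_i)>t\big)\lesssim(t_1/t)^p\qquad(t>0).
\]
This implies the second condition. Lemma \ref{lem:upper}, evaluated at $\hat g_n$, completes the step.

\smallskip
\noindent\textbf{(Step 2)} \emph{A lower bound for $M_N$.}

Fix $L_0$ so that for $L\ge L_0$, Lemma \ref{lem:self} applies and $A=c_0L^{1/p}\ge1\vee(4/\E\abs\xi)$. By \eqref{key2} and \eqref{jensen},
\begin{equation}\label{step2}
A\,\phi_n(\delta)\le M_N+N\delta^2\qquad(L\ge L_0,\ N\ge Ln).
\end{equation}
Taking $L=L_0$ and $\delta=r_n/(4L_0)$, and using \eqref{star}, we get
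\begin{equation}\label{step2b}
M_N\ge nr_n^2/(8L_0)\qquad(L_0n\le N\le2L_0n).
\end{equation}

\smallskip
\noindent\textbf{(Step 3)} \emph{Proof of \textup{(1)}.}

One direction is Step 1. For the other, suppose that $R_n\lesssim n^{-2\beta}$. Decreasing $\beta_0$ if necessary, assume $\beta_0\le\beta$. Then $\beta_0$ is admissible, and $M_n\lesssim n^{1-2\beta_0}$ by Step 1. Since $1-2\beta_0<1/p$, we can fix $L\ge L_0$ with $A\ge2L^{1-2\beta_0}$. Iterating \eqref{key1},
\[
M_n\le A^{-j}M_{L^jn}+n\sum_{l<j}(L/A)^{l+1}R_{L^ln}.
\]
The first term tends to zero as $j\to\infty$, and the second is $\lesssim n^{1-2\beta}$. By \eqref{step2b}, $r_n\lesssim n^{-\beta}$.

It remains to deduce (B). By Step 1, there is $K=K(\eta)$ such that $a_k(\delta)\le\eta k\delta^2$ for $k\ge K\delta^{-1/\beta}$. For smaller $k$, apply \eqref{step2} with $n=k$, $L=L_0\vee\lceil\delta^{-1/\beta}/k\rceil$ and $N=Lk\asymp\delta^{-1/\beta}$. This gives
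$a_k(\delta)\lesssim L^{-1/p}\delta^{2-1/\beta}\le k^{1/p}\delta^\theta$.

\smallskip
\noindent\textbf{(Step 4)} \emph{Proof of \textup{(2)}.}

By Step 1 and \eqref{step2b}, $cn^{1-2\beta}\le M_n\le Cn^{1-2\beta}$ for large $n$. So \eqref{key1} gives
\[
LnR_n\ge\big(cc_0L^{1/p}-CL^{1-2\beta}\big)n^{1-2\beta}.
\]
The bracket is positive for a large fixed $L$. The upper bound is Step 1. \qed

\section{Proofs of the classification and impossibility results}

\subsection{A building block}
Let $P$ be uniform on $[0,1]$. Fix integers $1\le m\le K$ and $D\ge1$, and a height $0<b\le1$. Divide $[0,1]$ into $K$ equal cells, and each cell into $D$ equal bins. Let $\Hc=\Hc(K,m,D,b)$ consist of the functions that equal $b$ or $-b$ on exactly one bin in each of the first $m$ cells, and vanish elsewhere. There are $(2D)^m$ such functions, and each has squared norm $mb^2/(KD)$. Writing $a_k[\Hc]=\E\max_{g\in\Hc}\sum_{i\le k}\epsilon_ig(X_i)$, we have
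\begin{equation}\label{block}
a_k[\Hc]\le kbm/K,\qquad a_K[\Hc]\ge bm/e .
\end{equation}
The second bound holds because a cell contains exactly one of $K$ points with probability at least $1/e$.

We use $f_0=0$ and classes $\G=\{0\}\cup\bigcup_j\Hc_j$ with $\sum_jb_jm_j/K_j<\infty$. The envelopes of the $\Hc_j$'s then tend to zero almost surely, so an LSE exists almost surely. Since each $\Hc_j$ is symmetric, $a_k(\delta)$ is at most the sum of $a_k[\Hc_j]$ over those $j$ for which the common norm is less than $\delta$. In particular, (N) holds by \eqref{block}.

\subsection{Proof of Theorem \ref{thm:profile}}
Put $x_k(\delta)=a_k(\delta)/(k\delta^2)$. With $\beta=1/\lambda$, inequality \eqref{B} reads $x_k(\delta)\le\eta+C_\eta(k\delta^\lambda)^{-1/q}$. Hence (B) is equivalent to
\begin{equation}\label{xform}
\sup\big\{k\,x_k(\delta)^q\,\delta^\lambda:\ k\ge1,\ 0<\delta\le2,\ x_k(\delta)\ge\eta\big\}<\infty\quad\text{for every }\eta>0 .
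\end{equation}
For $p\ge2$ and $2<\lambda<2q$, the exponent $1/\lambda$ is admissible. So by Theorem \ref{thm:main}, $\Lambda(q)=2q\wedge h(q)$, where $h(q)$ is the infimum of those $\lambda>2$ that satisfy \eqref{xform}.

\emph{Necessity.} The logarithm of $kx^q\delta^\lambda$ is affine in $(q,\lambda)$, so the pairs satisfying \eqref{xform} form a convex set. This set is stable under increasing $\lambda$, because $\delta\le2$, and under decreasing $q$, because $x\ge\eta$. It is also stable under $(q,\lambda)\mapsto(tq,t\lambda)$ for $t\ge1$, because $k\le k^t$. So $h$ has the stated properties, unless it is identically infinite. In that case we replace it by $2q$.

\emph{Sufficiency.} Let $h$ be as in the theorem. Its two monotonicity properties make it continuous, and the set $\{q:h(q)<2q\}$ is either empty or an interval $(q_*,2]$. If it is an interval, take a supporting line $\kappa+\omega q$ of $h$ at each rational point of $(q_*,2)$. If it is empty, take the lines $\omega q$ with rational $\omega\in(1,2)$. All these lines satisfy
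\[
\kappa\ge0,\qquad0\le\omega<2,\qquad\kappa+2\omega\ge2 .
\]
Let $\tilde h$ be the supremum of the lines and the constant $2$. In the first case $\tilde h=h$ on $(q_*,2]$, and in the second $\tilde h(q)=2q$. Since $\tilde h$ is continuous and $\tilde h(q)/q$ is non-increasing, $2q\wedge\tilde h(q)=2q\wedge h(q)$ for all $q$.

Given a line and $0<d\le1/2$, put $u=d^{2-\kappa-\omega}$ and
\[
K=\lceil d^{-\kappa}\rceil,\qquad m=\lceil u\rceil,\qquad b=1\wedge u,\qquad D=\lceil mb^2/(Kd^2)\rceil .
\]
Then $m\le K$, $u\le mb\le2u$ and $D\le\lceil d^{-2}\rceil$. Moreover $mb^2/(Kd^2)\ge bd^{-\omega}/2\ge1/2$, because $\kappa+2\omega\ge2$. So the functions in $\Hc$ have squared norm between $d^2/2$ and $d^2$.

Let $x=a_k[\Hc]/(kd^2)$ and $\ell=\log(1/d)$. By \eqref{block} and \eqref{bern}, with absolute constants,
\[
x\le2d^{-\omega},\qquad x\lesssim\Big(\frac{\ell\,d^{-(2\vee(\kappa+\omega))}}k\Big)^{1/2}+\frac{\ell\,d^{-\kappa-\omega}}k .
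\]
Suppose that $x\ge\eta$. If the first term in the second bound dominates, we use $kx^q\le\eta^{q-2}kx^2$. Otherwise we use $kx^q\le kx(2d^{-\omega})^{q-1}$. In both cases $kx^q\le C_\eta\,\ell\,d^{-\tilde h(q)}$. Thus for $\lambda>\tilde h(q)$,
\begin{equation}\label{blockB}
a_k[\Hc]\le\eta kd^2+C_{\eta,\lambda,q}\,k^{1/p}d^{2-\lambda/q},
\end{equation}
uniformly over the line, $d$ and $k$.

Enumerate the lines as $(\kappa_j,\omega_j)$, repeating each one infinitely often. Choose $d_1\le1/2$ and $d_{j+1}\le d_j/2$ with $\sum_jd_j^{2-\omega_j}<\infty$, and form $\G$ from the corresponding blocks.

If $\tilde h(q)<\lambda<2q$, then summing \eqref{blockB} over $d_j<2\delta$ gives (B). If $2<\lambda<\tilde h(q)$, then $\lambda<\kappa+\omega q$ for one of the lines. Along its blocks take $k=K_j$ and $\delta=2d_j$. By \eqref{block}, $x_k(\delta)\ge d_j^{-\omega}/(8e)$, so \eqref{xform} fails. Hence $\Lambda(q)=2q\wedge\tilde h(q)$. \qed

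\subsection{Proof of Proposition \ref{prop:imp}}
Put $t=2\beta/(p-1)$, so that $pt<1$. Use the blocks with $K_j=m_j=2^j$ and $b_j=j^{-2}$, and with $D_j$ so large that $D_j^{1-pt}\ge4^j$.

For $k=2^j$ and $\delta=k^{-\beta}$ we have $\Hc_j\subset\G(\delta)$, so $a_k(\delta)\ge k/(ej^2)$ by \eqref{block}. Condition (B) would give $a_k(\delta)\lesssim k^{1-2\beta}$. Hence (B) fails.

To bound the risk, fix $j$ and drop it from the parameters. If $\hat g_n\in\Hc_j$, then $S_n(\hat g_n)\ge0$. So some bin $B$, containing $\nu$ design points, satisfies $\abs{\sum_{X_i\in B}\xi_i}\ge b\nu/2$. For a fixed bin, \eqref{FN} bounds the conditional probability of this event by $C_\sigma b^{-2p}(1+\nu)^{1-p}$.

Each bin has mass $w=1/(mD)$, and Chernoff's bound gives $\E(1+\nu)^{1-p}\lesssim(nw)^{1-p}$. A union bound over the $1/w$ bins yields
\[
\Prob(\hat g_n\in\Hc_j)\lesssim1\wedge\big(b^{-2p}w^{-p}n^{1-p}\big)\le b^{-2pt}(mD)^{pt}n^{-2\beta}.
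\]
The squared loss on this event is $b^2/D$. Therefore
\[
R_n^*(p,\sigma)\lesssim n^{-2\beta}\sum_jm_jD_j^{pt-1}\le n^{-2\beta},
\]
with a constant depending on $\sigma$. This proves (A). \qed

\section{Remaining proofs}\label{sec:rest}

\begin{proof}[Proof of Corollary \ref{cor:donsker}]
Decreasing $\beta$ if necessary, assume $\beta<1/2$. Put $\delta_n=n^{-\beta}$ and $\alpha=1/\beta-2\in(0,2)$. Theorem \ref{thm:rev} with $k=n$ gives
\begin{equation}\label{unif}
a_n(\delta_n)\lesssim n\delta_n^2\qquad\text{uniformly in }f_0\in\F .
\end{equation}

We first bound the entropy by the standard argument from Fano's inequality \cite{YB}. Let $f_1,\dots,f_m\in\F$ be $\delta/2$-separated and lie in a ball of radius $\delta\le1$. Take standard normal errors and $n=\lceil C\delta^{-1/\beta}\rceil$, with $C$ large. Then the $f_i$ nearest to $\hat f_n$ is the true one with probability at least $1/2$. The pairwise Kullback--Leibler divergences are at most $2n\delta^2$, so $\log m\lesssim\delta^{-\alpha}$. Summing over dyadic scales, $\F$ has $2^{-j}$-nets $\F_j\subset\F$ with $\log\abs{\F_j}\lesssim2^{j\alpha}$.

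Let $\pi_jf$ be a point of $\F_j$ nearest to $f$, and let $\mathbb G_n$ be the empirical process. Choose $J$ with $2^{-J}<\delta_n\le2^{1-J}$. By symmetrization and \eqref{bern}, for $j_0<J$,
\begin{align*}
\sum_{j_0<j\le J}\E\sup_f\abs{\mathbb G_n(\pi_jf-\pi_{j-1}f)}
&\lesssim\sum_{j_0<j\le J}\Big(2^{-j(1-\alpha/2)}+\frac{2^{j\alpha}}{\sqrt n}\Big)\\
&\lesssim2^{-j_0(1-\alpha/2)}+n^{1/2-2\beta}.
\end{align*}

For $f_0\in\F_J$, put $Z(f_0)=\sqrt n\sup_{\norm{f-f_0}<\delta_n}\abs{\mathbb G_n(f-f_0)}$. By \eqref{unif}, $\E Z(f_0)\lesssim n\delta_n^2$. Talagrand's inequality \cite[Theorem 3.3.9]{GN} gives
\[
\Prob\big(Z(f_0)>C(\E Z(f_0)+n\delta_n^2+x)\big)\le e^{-x}\qquad(x>0).
\]
Since $\log\abs{\F_J}\lesssim n\delta_n^2$, a union bound shows that $\E\max_{f_0\in\F_J}Z(f_0)\lesssim n\delta_n^2$. Altogether, in outer expectation,
\[
\E\sup_{f\in\F}\abs{\mathbb G_n(f-\pi_{j_0}f)}\lesssim2^{-j_0(1-\alpha/2)}+n^{1/2-2\beta}.
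\]
Let $n\to\infty$ and then $j_0\to\infty$. As $\beta>1/4$, the bound tends to zero. So $\mathbb G_n$ is asymptotically tight, and $\F$ is $P$-Donsker \cite[Theorems 1.5.4 and 1.5.6]{vdVW}.
\end{proof}

\end{document}
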